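\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kg}{\mathfrak g}
\newcommand{\kt}{\mathfrak t}
\newcommand{\kh}{\mathfrak h}
\newcommand{\ka}{\mathfrak a}
\newcommand{\mO}{\mathcal O}
\newcommand{\mM}{\mathcal M}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Geometric quantization beyond proper moment maps]
{Geometric quantization beyond proper moment maps: the optimal region and an Euler integral formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
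We show that the Ma--Zhang quantization formula at a weight $\gamma$ holds as soon as the moment map is proper over the balls with diameters $[0,g\cdot\gamma]$, and that no smaller compact invariant set suffices. For arbitrary coefficient bundles and all weights, we compute the transversal index as an Euler integral of quantizations of reduced spaces.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}\label{s0}

This paper determines how much properness is needed in the quantization formula of Ma and Zhang \cite{MZ}, which settled a conjecture of Vergne \cite{Ve}. It also expresses through reduced spaces the multiplicities that lie outside the range of that formula.

Let $(M,\omega)$ be a symplectic manifold with a compatible almost complex structure and a prequantum line bundle $(L,\nabla^L)$, so that $\frac{\sqrt{-1}}{2\pi}(\nabla^L)^2=\omega$. Let a compact connected Lie group $G$ act on $M$ and $L$, preserving these data. We identify its Lie algebra $\kg$ with $\kg^*$ by an invariant scalar product. The moment map $\mu:M\to\kg$ satisfies
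\begin{align}\label{kostant}
2\pi\sqrt{-1}\,\langle\mu,\beta\rangle=\nabla^L_{\beta^M}-L_\beta,\qquad
d\langle\mu,\beta\rangle=i_{\beta^M}\omega,\qquad \beta\in\kg .
\end{align}
We do \emph{not} assume that $\mu$ is proper.

Fix a maximal torus $T$ with Lie algebra $\kt$ and a closed Weyl chamber $\kt_+$. Let $\Lambda^*_+\subset\kt_+$ be the set of dominant weights, and $V_\gamma$ the irreducible representation with highest weight $\gamma$. A subscript $\gamma$ denotes the multiplicity of $V_\gamma$ in an element of the formal representation ring $R[G]$.

An equivariant map $\Psi:M\to\kg$ generates the vector field $\Psi^M(x)=\Psi(x)^M(x)$. Given an equivariant complex vector bundle $E$, consider the symbol
$$\sigma_{E,\Psi}(x,v)=\sqrt{-1}\,c\big(v+\Psi^M(x)\big)\otimes{\rm Id}_E$$
on $\Lambda(T^{*(0,1)}M)\otimes E$. A \emph{domain} for $\Psi$ is a compact invariant submanifold $\mM\subset M$ of codimension zero such that $\Psi^M$ has no zero on $\partial\mM$. On a domain the symbol has a transversal index $\Ind(\sigma^{\mM}_{E,\Psi})\in R[G]$ in the sense of Atiyah \cite{A}. Let $Z$ be the zero set of $\mu^M$, which is the critical set of $|\mu|^2$.

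If $\mu^{-1}(\gamma)$ is compact, the reduced space $M_\gamma=\mu^{-1}(G\cdot\gamma)/G$ has a quantization number $Q(L_\gamma)\in\Z$ (see Section \ref{s1.3}). For a regular value $\gamma$, it is the index of the Spin$^c$ Dirac operator of the orbifold $M_\gamma$ twisted by the reduced prequantum bundle. Ma and Zhang \cite[Theorems 0.1, 0.2]{MZ} proved that if $\mu$ is proper and $M_a=\{|\mu|^2\leqslant a\}$, then
\begin{align}\label{mz}
\Ind\big(\sigma^{M_a}_{L,\mu}\big)_\gamma=Q(L_\gamma)
\end{align}
for every regular value $a$ of $|\mu|^2$ that is large enough in terms of $\gamma$.

For $\gamma\in\kt_+$, set
\begin{align}\label{region}
h_\gamma(\xi)=\max_{g\in G}\,\langle\xi,g\cdot\gamma\rangle,\qquad
R_\gamma=\big\{\xi\in\kg:\ |\xi|^2\leqslant h_\gamma(\xi)\big\}.
\end{align}
Thus $R_\gamma$ is the union of the closed balls with diameters $[0,g\cdot\gamma]$. For a torus it is the ball of center $\gamma/2$ and radius $|\gamma|/2$.

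\begin{thm}\label{t1}
Let $\gamma\in\Lambda^*_+$ and suppose that $Z\cap\mu^{-1}(R_\gamma)$ is compact. Then there are domains $\mM$ for $\mu$ containing this set, and $\Ind(\sigma^{\mM}_{L,\mu})_\gamma$ is the same for all of them.
\end{thm}

We call this integer $Q(L)_\gamma$. For proper $\mu$ it is the one defined in \cite{MZ}. Our first main result is the following.

\begin{thm}\label{t2}
Let $\gamma\in\Lambda^*_+$. If $\mu^{-1}(R_\gamma)$ is compact, then
\begin{align}\label{qr}
Q(L)_\gamma=Q(L_\gamma).
\end{align}
\end{thm}

One would like \eqref{qr} to hold whenever both sides are defined. This fails for every $\gamma\neq0$, and the region $R_\gamma$ cannot be made smaller.

\begin{thm}\label{t3}
Let $\gamma\in\Lambda^*_+\setminus\{0\}$, and let $K\subset\kg$ be a compact invariant set that does not contain $R_\gamma$. There is a connected prequantized Hamiltonian $G$-manifold such that $\mu^{-1}(K\cup G\cdot\gamma)$ is compact, $\gamma$ is a regular value of $\mu$, $Z$ is empty, and
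$$Q(L)_\gamma=0<Q(L_\gamma).$$
\end{thm}

\begin{rem}
For compact $M$, \eqref{qr} is the Guillemin--Sternberg conjecture \cite{GS}, proved by Meinrenken \cite{Me} and Meinrenken--Sjamaar \cite{MS}, and in other ways by Tian--Zhang \cite{TZ98} and Paradan \cite{P01}. For $\gamma=0$ one has $R_0=\{0\}$, and Theorem \ref{t2} is due to Tian--Zhang \cite{TZ99} and Paradan \cite{P01}.

Paradan \cite{P11} gave a second proof of \eqref{mz} and showed that $a>|\gamma|^2$ suffices. Theorem \ref{t1} is implicit in his proof of \cite[Theorem 2.9]{P11}. Hochs and Song found a short proof of \eqref{mz} when $Z$ is compact \cite{HS2}. They also proved a Spin$^c$ version \cite{HS1}, extending the theorem of Paradan--Vergne \cite{PV17}. These noncompact results all assume that $\mu$ is proper. In Section \ref{s5} we weaken that assumption in the Spin$^c$ case too.
\end{rem}

We deduce Theorem \ref{t2} from a statement in which $|\mu|^2$ is replaced by any strictly convex function of $\mu$. If $f$ is a smooth invariant function on $\kg$, then $(\nabla f\circ\mu)^M$ is the Hamiltonian vector field of $f\circ\mu$. Set
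$$R^f_\gamma=\big\{\xi\in\kg:\ \langle\nabla f(\xi),\xi\rangle\leqslant h_\gamma(\nabla f(\xi))\big\}.$$
For convex $f$ we have $G\cdot\gamma\subset R^f_\gamma\subset\{f\leqslant f(\gamma)\}$. For $f=\frac12|\cdot|^2$ we have $R^f_\gamma=R_\gamma$.

\begin{thm}\label{t4}
Let $f$ be smooth, invariant and strictly convex, and put $\Psi=\nabla f\circ\mu$. Let $\gamma\in\Lambda^*_+$, and let $K\supset R^f_\gamma$ be a compact invariant set with $\mu^{-1}(K)$ compact. Then there is a domain $\mM$ in which the zeros of $\Psi^M$ are exactly those lying in $\mu^{-1}(K)$, and for any such domain
$$\Ind\big(\sigma^{\mM}_{L,\Psi}\big)_\gamma=Q(L_\gamma).$$
\end{thm}

Formula \eqref{mz} says nothing when $|\gamma|^2>a$, or when $L$ is replaced by another bundle. Our second main result covers these cases by using the reduced spaces at all levels.

Let $\xi\in\kt_+$ with $\mu^{-1}(\xi)$ compact. Let $G_\xi$ be its stabilizer and $\mO_\xi=G\cdot\xi$, with the complex structure compatible with its symplectic form. Define $Q_\xi(E)\in R[G]$ by
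\begin{align}\label{Qxi}
Q_\xi(E)_\gamma=\sum_p(-1)^p\,Q\big(M_\xi,\ E\otimes V_\gamma^*\otimes\Lambda^pT^{(1,0)}_\xi\mO_\xi\big).
\end{align}
For a regular value $\xi$, the number $Q(M_\xi,F)$ is the Riemann--Roch number of the orbifold $M_\xi$ with coefficients in $F|_{\mu^{-1}(\xi)}/G_\xi$. For a singular value it is Paradan's localized index, recalled in Section \ref{s1.3}.

A function is \emph{constructible} if it is a finite sum $\sum n_j1_{K_j}$ with $K_j$ compact and semialgebraic. Its Euler integral is $\sum n_j\chi(K_j)$. Equivalently, this is the sum of its values on the open simplices of an adapted triangulation, with signs $(-1)^{\dim}$.

\begin{thm}\label{t5}
Let $E$ be any equivariant complex vector bundle on $M$.

a) Let $f$ be an invariant polynomial on $\kg$ and $a$ a regular value of $f\circ\mu$. Suppose that $\Omega=\{f\leqslant a\}$ and $\mM=\mu^{-1}(\Omega)$ are compact. Then $\xi\mapsto Q_\xi(E)$ is constructible on $\Omega\cap\kt_+$, and
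\begin{align}\label{euler}
\Ind\big(\sigma^{\mM}_{E,\nabla f\circ\mu}\big)=\int_{\Omega\cap\kt_+}Q_\xi(E)\,d\chi(\xi)\quad\text{in }R[G].
\end{align}

b) Let $\beta\in\kt_+$ with $\mu^{-1}(\beta)$ compact. Replace $M$ by a relatively compact invariant open neighborhood of $\mu^{-1}(\mO_\beta)$, and let $\mM$ be a domain with $\mM\cap Z=Z\cap\mu^{-1}(\mO_\beta)$. For $0<\delta\ll\varepsilon\ll1$,
\begin{align}\label{local}
\Ind\big(\sigma^{\mM}_{E,\mu}\big)=Q_\beta(E)-\int_{\{\xi\in\kt_+:\ |\xi-\beta|\leqslant\varepsilon,\ |\xi|\leqslant|\beta|-\delta\}}Q_\xi(E)\,d\chi(\xi).
\end{align}
\end{thm}

\begin{rem}
For $f=\frac12|\cdot|^2$, part a) computes the left-hand side of \eqref{mz} for every regular value $a$ and every $\gamma$. For $E=L$, strictly convex $f$ and $\gamma\in\Omega$, Theorem \ref{t4} says that the multiplicity of $V_\gamma$ in the integral reduces to $Q(L_\gamma)$. If $Z$ and the fibers of $\mu$ are compact, summing \eqref{local} over $\beta$ computes the whole index with no properness assumption. The line bundle $L$ plays no role in Theorem \ref{t5}.

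The localization formula of \cite{P01,PV19} also allows arbitrary $E$, but it involves fixed point submanifolds and their normal bundles, whereas \eqref{euler} involves the reductions of $M$ itself. For a compact toric manifold, \eqref{euler} is the Brianchon--Gram decomposition of the moment polytope, which Harada and Karshon \cite{HK} derived by localization in equivariant cohomology.
\end{rem}

Here is an outline of the proofs. To a vector field $v$ on $\kt$ we attach a symbol on $M\times G/T$. Its index behaves like a Poincar\'e--Hopf index of $v$ relative to a hyperplane arrangement. The field $\nabla f$ gives the index that we want to compute, and the fields $y-\xi$ give the reduced spaces.

To prove Theorem \ref{t4} we join $\nabla f$ to $y-\gamma$ by a segment. This is a form of the shifting deformation used in \cite{MZ,HS2}. We let zeros cross the boundary, and show that those outside $R^f_\gamma$ contribute nothing. To prove Theorem \ref{t5} we show that any index of this kind is determined by its values on the fields $y-\xi$. That statement is modelled on Kashiwara's index theorem \cite{K}, and its proof on the uniqueness of the Brouwer degree \cite{AW}.

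The paper is arranged as follows. Section \ref{s1} collects the known facts that we use and proves Theorem \ref{t1}. Section \ref{s2} constructs the index of vector fields. Theorems \ref{t2}, \ref{t3} and \ref{t4} are proved in Section \ref{s3}, and Theorem \ref{t5} in Section \ref{s4}. Section \ref{s5} treats Spin$^c$ manifolds.

\subsection{Notation}

For $\beta\in\kg$ and a $G$-manifold $X$, we set $\beta^X(x)=\frac{d}{ds}e^{s\beta}x|_{s=0}$. The Lie algebra of the stabilizer of $x$ in $T$ is $\kt_x$. The orthogonal projection of $\xi\in\kg$ to $\kt$ is $\xi_\kt$. We write $W$ for the Weyl group, $\alpha$ for a root, and $\rho$ for half the sum of the positive roots.

The weight $\lambda$ corresponds to the character $e^{\beta}\mapsto e^{2\pi\sqrt{-1}\langle\lambda,\beta\rangle}$. If $\beta$ acts on a complex vector space $V$ with eigenvalues $2\pi\sqrt{-1}\,w_j$, we call the $w_j$ its \emph{$\beta$-weights}, and $\tr_+(\beta|V)$ is the sum of the positive ones. By \eqref{kostant}, $L_x$ has $\beta$-weight $\langle\mu(x),\beta\rangle$ if $\beta^M(x)=0$. For $y\in\kt$, the weights of $T_y^{(1,0)}\mO_y$ are the roots $\alpha$ with $\langle\alpha,y\rangle>0$. A superscript $G$ denotes the multiplicity of the trivial representation.

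\section{Localized transversal index: proof of Theorem \ref{t1}}\label{s1}

In Sections \ref{s1.1}--\ref{s1.3} we recall the localized index, a vanishing criterion for it, and the quantization of reduced spaces. In Section \ref{s1.4} we prove Theorem \ref{t1}.

\subsection{The localized index}\label{s1.1}

Let $X$ be an almost complex $G$-manifold, $E$ an equivariant bundle and $\Psi:X\to\kg$ a smooth equivariant map. Let $Z_\Psi$ be the zero set of $\Psi^X$. A \emph{piece} is a compact invariant subset $C$ that is open in $Z_\Psi$. We write $\Ind(E,\Psi;C)\in R[G]$ for the transversal index of $\sigma_{E,\Psi}$ on a domain that meets $Z_\Psi$ in $C$. It has the following properties (see \cite[\S\S3--4]{A}, \cite[\S\S3--4]{P01} and \cite{PV19}).

\smallskip
(P1) It depends only on the data near $C$, and is additive for disjoint unions of pieces.

(P2) Let $V$ be open and invariant, and let $\Psi_s$, $s\in[0,1]$, be a smooth family such that $\{(s,x):x\in Z_{\Psi_s}\cap V\}$ is compact. Then $\Ind(E,\Psi_s;Z_{\Psi_s}\cap V)$ is independent of $s$. Deforming the almost complex structure does not change it either.

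(P3) Let $N$ be a compact almost complex $G$-manifold with an equivariant bundle $F$ and Dirac operator $D^F$. Pull $\Psi$ back to $X\times N$, and let $C'$ be the set of zeros over $C$. Then
$$\Ind(E\boxtimes F,\Psi;C')=\Ind(E,\Psi;C)\cdot\Ind(D^F_+).$$
Likewise, the index is unchanged when $E$ and $\Psi$ are pulled back along $X\times G/T\to X\times G/G_\xi$, if $G/T\to G/G_\xi$ is holomorphic. Both facts follow from \cite[Theorems 3.1, 3.5]{A} after scaling the vertical part of the vector field to zero, as in \cite[Lemma 4.1]{MZ}. The second uses that the Dolbeault operator of $G_\xi/T$ has index $1$.

(P4) Suppose that $X=G\times_HY$ and $\Psi(Y)\subset\kh$. Suppose that $TX|_Y=TY\oplus(\kh^\perp)^X$ is an orthogonal complex splitting, and call the second summand $\mathcal N$. Then for a piece $C\subset Y$, the index $\Ind(E,\Psi;G\cdot C)$ is induced from $\Ind(E\otimes\Lambda^\bullet\mathcal N,\Psi|_Y;C)\in R[H]$, where $\Lambda^\bullet=\sum(-1)^p\Lambda^p$. This is \cite[Theorem 4.1]{A}.

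\subsection{A vanishing criterion}\label{s1.2}

Let $\theta:X\to\kg$ be a moment map for an invariant closed two-form, possibly degenerate. Put $A_x=\theta(x)_\kt+\kt_x^\perp\subset\kt$.

\begin{lemma}\label{finite}
Only finitely many affine subspaces $A_x$ occur as $x$ runs over a compact set. Each set $Z_\theta\cap\theta^{-1}(\mO_\beta)$ is open in $Z_\theta$.
\end{lemma}

\begin{proof}
On a compact set there are finitely many algebras $\kt_x$, and the fixed submanifold of each has finitely many components meeting the set. The projection of $\theta$ to $\kt_x$ is constant on such a component. This proves the first assertion. If $x\in Z_\theta$ and $\theta(x)\in\kt$, then $\theta(x)\in\kt_x$, so $\theta(x)$ is the point of $A_x$ nearest to $0$. Hence $\theta$ maps each compact subset of $Z_\theta$ into finitely many orbits.
\end{proof}

\begin{prop}[Paradan \cite{P01}, Paradan--Vergne {\cite[\S\S8--9]{PV19}}]\label{vanish}
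Let $\beta\in\kt\setminus\{0\}$, and let $C\subset\theta^{-1}(\mO_\beta)$ be a piece of $Z_\theta$. Suppose that for every $x\in C\cap\theta^{-1}(\beta)$ and every $\beta$-weight $w$ of $E_x$,
\begin{align}\label{pos}
w+\tr_+(\beta|T_xX)>\sum_{\langle\alpha,\beta\rangle>0}\langle\alpha,\beta\rangle .
\end{align}
Then $\Ind(E,\theta;C)^G=0$.
\end{prop}

Indeed, their localization formula shows that this index is induced from a transversal index on the fixed submanifold $X^\beta$ with coefficients in
$$\pm E\otimes\det\mathcal N_+\otimes{\rm Sym}(\mathcal N_\beta)\otimes\Lambda^\bullet\big((\kg/\kg_\beta)\otimes\C\big).$$
Here $\mathcal N_+$ is the part of the complex normal bundle with positive $\beta$-weights, and $\mathcal N_\beta$ is the normal bundle with the complex structure that makes all $\beta$-weights positive. By \eqref{pos} the coefficients have only positive $\beta$-weights, so they have no nonzero invariant sections.

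We check \eqref{pos} by means of the next lemma.

\begin{lemma}\label{orbit}
If $x\in M$, $\mu(x)=y\in\kt$ and $\beta\in\kt_x$, then
$$\tr_+(\beta|T_xM)\geqslant\sum_{\langle\alpha,y\rangle>0,\ \langle\alpha,\beta\rangle>0}\langle\alpha,\beta\rangle .$$
\end{lemma}

\begin{proof}
By \eqref{kostant} and equivariance, $\zeta\mapsto\zeta^M(x)$ embeds $\kg_y^\perp\simeq T_y\mO_y$ in $T_xM$ as a $\beta$-invariant symplectic subspace. The weights of a symplectic representation do not depend on the invariant compatible complex structure. So those of $T_y\mO_y$ occur among those of $T_xM$.
\end{proof}

\subsection{Quantization of reduced spaces}\label{s1.3}

Suppose that $X$ is Hamiltonian, with a compatible almost complex structure, and that $\theta^{-1}(0)$ is compact. This set is a piece by Lemma \ref{finite}. Following \cite{P01,PV19}, the quantization of $\theta^{-1}(0)/G$ with coefficients in $E$ is
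\begin{align}\label{red}
\Ind\big(E,\theta;\theta^{-1}(0)\big)^G .
\end{align}
If $0$ is a regular value, it is the Riemann--Roch number of the reduced orbifold bundle \cite[\S\S6--7]{P01}. We use this definition twice.

First, let $\mO^-_\gamma$ be $\mO_\gamma$ with the opposite symplectic form, and $F_\gamma$ its prequantum bundle, of weight $-\gamma$ at $\gamma$. Then $Q(L_\gamma)$ is \eqref{red} for $X=M\times\mO_\gamma^-$, $E=L\boxtimes F_\gamma$ and $\theta(x,\eta)=\mu(x)-\eta$. This agrees with the definition by perturbation used in \cite{MS,MZ}; see \cite[\S7.4]{P01} and \cite[(4.1)]{MZ}.

Second, let $Y_\xi$ be the preimage under $\mu$ of a small ball about $\xi$ in $\kg_\xi$. By the cross-section theorem, $Y_\xi$ is a Hamiltonian $G_\xi$-manifold with moment map $\mu-\xi$, and its reduction at $0$ is $M_\xi$. The number $Q(M_\xi,F)$ in \eqref{Qxi} is \eqref{red} for $Y_\xi$, $G_\xi$ and $F$.

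\subsection{Proof of Theorem \ref{t1}}\label{s1.4}

By Lemma \ref{finite}, $C=Z\cap\mu^{-1}(R_\gamma)$ is a piece, so some domain contains it. For any such domain $\mM$, the set $(\mM\cap Z)\setminus C$ is a finite union of pieces, each lying over one orbit $\mO_\beta$ with $\beta\in\kt\setminus R_\gamma$. At a point of such a piece with $\mu(x)=\beta$, the $\beta$-weights of $L_x\otimes V_\gamma^*$ are at least $|\beta|^2-h_\gamma(\beta)>0$. By Lemma \ref{orbit} and Proposition \ref{vanish}, these pieces do not contribute to the multiplicity of $V_\gamma$. Hence
\begin{align}\label{QL}
\Ind\big(\sigma^{\mM}_{L,\mu}\big)_\gamma=\Ind\big(L,\mu;Z\cap\mu^{-1}(R_\gamma)\big)_\gamma ,
\end{align}
and Theorem \ref{t1} follows. \qed

\section{An index for vector fields on $\kt$}\label{s2}

In Section \ref{s2.1} we attach a hyperplane arrangement to $M$. In Section \ref{s2.2} we define the index of a vector field on $\kt$, and in Section \ref{s2.3} we compare it with transversal indices on $M$.

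Let $K\subset\kg$ be compact and invariant, with $\mu^{-1}(K)$ compact. Choose a relatively compact invariant open set $M'\supset\mu^{-1}(K)$, and a bounded invariant open set $U\supset K$ disjoint from $\mu(\partial M')$. We replace $M$ by $M'\cap\mu^{-1}(U)$. Nothing changes near $\mu^{-1}(K)$, and now $\mu:M\to U$ is proper.

\subsection{The arrangement}\label{s2.1}

By Lemma \ref{finite}, there is a finite set $\mathcal A$ of affine hyperplanes of $\kt$ such that each $A_x$, $x\in M$, is a \emph{flat}, that is, an intersection of members of $\mathcal A$. We count $\kt$ itself as a flat. The hyperplanes divide $\kt$ into relatively open convex polyhedra of all dimensions, called \emph{cells}.

Let $y+\ka_y$ be the smallest flat through $y$, where $\ka_y$ is a linear subspace. The cell of $y$ is open in this flat. By construction,
\begin{align}\label{perp}
\mu(x)=y\in\kt\quad\Longrightarrow\quad\kt_x\perp\ka_y .
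\end{align}
A small ball $B$ about $y_0$ meets only hyperplanes that pass through $y_0$. Therefore
\begin{align}\label{cone}
\ka_{y_0}+\R(y-y_0)\subset\ka_y\qquad\text{for }y\in B.
\end{align}

For a smooth map $v:\kt\to\kt$, set
$$\Sing(v)=\{y\in\kt:\ v(y)\perp\ka_y\}.$$
By \eqref{cone} this set is closed, and the same holds in families. Fix an open set $O_0\subset\kt$. A pair $(O,v)$ is \emph{admissible} if $O\subset O_0$ is open and $\Sing(v)\cap O$ is compact.

\begin{defn}
An \emph{index function} on $O_0$ is a map $i$ from admissible pairs to an abelian group with the following two properties.

(i) If $O_1,\dots,O_k$, $k\geqslant0$, are disjoint open subsets of $O$ covering $\Sing(v)\cap O$, then $i(O,v)=\sum_ji(O_j,v)$.

(ii) If $v_s$, $s\in[0,1]$, is a smooth family and $\{(s,y):y\in\Sing(v_s)\cap O\}$ is compact, then $i(O,v_0)=i(O,v_1)$.
\end{defn}

By (ii), $i(O,v)$ depends only on $v|_O$, and is unchanged if $v$ is altered on a compact subset of $O$. By (i), an isolated singular point $y_0$ has a local index $i_{y_0}(v)$.

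By \eqref{cone}, $\xi$ is an isolated singular point of the field $y-\xi$. We call
$$q(\xi)=i_\xi(y-\xi)$$
the \emph{density} of $i$. If $\xi\in B$ lies in the cell of $y_0$, then $y-\xi\in\ka_y$ on all of $B$, so $\xi$ is the only singular point of $y-\xi$ in $B$. It follows from (ii) that $q$ is constant on every cell contained in $O_0$.

\subsection{The index function of a bundle}\label{s2.2}

Give $G/T$ the invariant complex structure whose weights at the base point $o$ are the negative roots, and let $X=M\times G/T$. A $T$-equivariant map $\psi:M\to\kg$ defines the $G$-equivariant map $(gx,go)\mapsto g\cdot\psi(x)$ on $X$, which we also call $\psi$. The field $\psi^X$ vanishes at $(x,o)$ exactly when $\psi(x)\in\kt_x$.

For $v:\kt\to\kt$, set
$$\psi_v=v(\mu_\kt)+[\rho,\mu].$$
The operator ${\rm ad}\,\rho$ has kernel $\kt$ and image $\kt^\perp$. So $\psi_v^X$ vanishes at $(x,o)$ exactly when $\mu(x)=y\in\kt$ and $v(y)\in\kt_x$. In that case $y\in\Sing(v)$, by \eqref{perp}.

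Let $(O,v)$ be admissible, with $O\subset U\cap\kt$. The zeros of $\psi_v^X$ in the open set $\{(gx,go):\mu(x)_\kt\in O\}$ form a piece $C_O$, because $\mu:M\to U$ is proper. For an equivariant bundle $\mathcal E$ on $X$, put
$$i^{\mathcal E}(O,v)=\Ind(\mathcal E,\psi_v;C_O)\in R[G].$$
By (P1) and (P2), this is an index function on $U\cap\kt$.

\begin{rem}\label{shift}
The operator $(1-s)\,{\rm ad}\,\rho+s$ is invertible on $\kt^\perp$ for $s\in[0,1]$. So for $v(y)=y-\xi$ we may deform $\psi_v$ to $\mu-\xi$ without changing the zeros. The resulting map
$$\theta_\xi(x,go)=\mu(x)-g\cdot\xi$$
is a moment map for an invariant closed two-form on $X$.
\end{rem}

\subsection{Gradient fields}\label{s2.3}

The gradient of a smooth invariant function $f$ on $\kg$ maps $\kt$ to $\kt$, and satisfies $[\nabla f(\xi),\xi]=0$.

\begin{lemma}\label{compare}
Let $U'\subset U$ be open and invariant, and put $O=U'\cap\kt$. Suppose that $(O,\nabla f)$ is admissible. Then $C=Z_{\nabla f\circ\mu}\cap\mu^{-1}(U')$ is a piece, and $\mu(C)\subset G\cdot(\Sing(\nabla f)\cap O)$. For equivariant bundles $E$ on $M$ and $F$ on $G/T$,
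$$i^{E\boxtimes F}(O,\nabla f)=\Ind(E,\nabla f\circ\mu;C)\cdot\Ind(D^F_+).$$
\end{lemma}

\begin{proof}
Every orbit in $C$ contains a point with $\mu(x)=y\in\kt$. There $\nabla f(y)\in\kt_x$, so $y\in\Sing(\nabla f)$ by \eqref{perp}. This proves the assertions about $C$.

On $\mu^{-1}(U')\times G/T$, consider the family
$$\psi_s=(1-s)\nabla f(\mu)+s\big(\nabla f(\mu_\kt)+[\rho,\mu]\big).$$
Suppose that $\psi_s(x)\in\kt_x$. Then $\psi_s(x)$ commutes with $\mu(x)$, so at $x$
$$0=\big\langle[\psi_s,\mu],\rho\big\rangle=-s\,\big|[\rho,\mu]\big|^2 .$$
Thus $s=0$ or $\mu(x)\in\kt$. In both cases $\psi_s(x)=\nabla f(\mu(x))$, so $x\in C$. All zeros of the family therefore lie in the compact set $C\times G/T$. The formula follows from (P2) and (P3).
\end{proof}

\begin{lemma}\label{density}
Let $E$ be pulled back from $M$, and let $q$ be the density of $i^E$. For $\xi\in U\cap\kt_+$,
$$Q_\xi(E)=\sum_{y\in W\cdot\xi}q(y).$$
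\end{lemma}

\begin{proof}
Let $U'$ be a thin tube around $\mO_\xi$, and take $f=\frac12{\rm dist}(\cdot,\mO_\xi)^2$ on $U'$. Near $w\xi$ in $\kt$ we have $\nabla f(y)=y-w\xi$. By Lemma \ref{compare} with trivial $F$, the sum equals $\Ind(E,\nabla f\circ\mu;\mu^{-1}(\mO_\xi))$.

Now $\mu^{-1}(U')=G\times_{G_\xi}Y_\xi$, and $\nabla f\circ\mu=\mu-\xi$ on $Y_\xi$. The symplectic orthogonal of $TY_\xi$ is $(\kg_\xi^\perp)^M$. Moving $\mu(x)$ to $\xi$ along a segment deforms it to the constant symplectic bundle with fiber $T_\xi\mO_\xi$. By (P2) we may assume that the almost complex structure preserves this splitting. Then (P4) and Frobenius reciprocity give \eqref{Qxi}.
\end{proof}

\section{The optimal region: proof of Theorems \ref{t2}, \ref{t3} and \ref{t4}}\label{s3}

In Section \ref{s3.1} we prove Theorem \ref{t4}. By \eqref{QL}, Theorem \ref{t2} is its special case $f=\frac12|\cdot|^2$, $K=R_\gamma$. In Section \ref{s3.2} we construct the examples of Theorem \ref{t3}.

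\subsection{Proof of Theorem \ref{t4}}\label{s3.1}

Apply Section \ref{s2} to the given set $K$. Pull $F_\gamma$ back to $G/T$. By the Borel--Weil theorem its index is $V_\gamma^*$. We use the integer-valued index function $j=(i^{L\boxtimes F_\gamma})^G$ and the fields
$$v_s(y)=(1-s)\nabla f(y)+s(y-\gamma),\qquad s\in[0,1].$$
Each $v_s$ is strictly monotone: $\langle v_s(y)-v_s(y'),y-y'\rangle>0$ for $y\neq y'$. So it is orthogonal to a given flat at no more than one point of that flat, and $\Sing(v_s)$ is finite.

\begin{lemma}\label{key}
Let $y_0\in\Sing(v_s)\cap U$ and $\beta=v_s(y_0)$. If $\langle\beta,y_0-\gamma\rangle>0$, then $j_{y_0}(v_s)=0$.
\end{lemma}

\begin{proof}
Put $\xi=y_0-\beta$, and let $u$ be a convex combination of $v_s$ and $y-\xi$. Then $u$ is strictly monotone and $u(y_0)=\beta$. There are only finitely many subspaces $\ka_y$. So we can choose a small ball $B$ about $y_0$, independent of $u$, in which $u(y)\perp\ka_y$ implies $\beta\perp\ka_y$. At a singular point $y\in B$ of $u$, \eqref{cone} then gives $\langle u(y)-\beta,y-y_0\rangle=0$, whence $y=y_0$. Therefore $j_{y_0}(v_s)=j_{y_0}(y-\xi)$.

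By Remark \ref{shift}, this number is $\Ind(L\boxtimes F_\gamma,\theta_\xi;C)^G$, where
$$C=G\cdot\{(x,o):\ \mu(x)=y_0,\ \beta\in\kt_x\}.$$
It suffices to verify \eqref{pos} at these points $(x,o)$. The line bundle has $\beta$-weight $\langle y_0-\gamma,\beta\rangle>0$.

Let $\alpha$ be a positive root with $\langle\alpha,y_0\rangle\leqslant0$. Since $f$ is convex and invariant under the reflection in $\alpha$, we have $\langle\alpha,\nabla f(y_0)\rangle\leqslant0$. Since $\gamma$ is dominant, $\langle\alpha,y_0-\gamma\rangle\leqslant0$. Hence $\langle\alpha,\beta\rangle\leqslant0$.

Consequently, a root $\alpha$ with $\langle\alpha,\beta\rangle>0$ either satisfies $\langle\alpha,y_0\rangle>0$ or is negative. In the first case it is counted in $\tr_+(\beta|T_xM)$, by Lemma \ref{orbit}. In the second it is counted in $\tr_+(\beta|T_o(G/T))$. This proves \eqref{pos}, and Proposition \ref{vanish} applies.
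\end{proof}

Choose an invariant open set $U'$ with $K\subset U'\subset U$ and $\Sing(\nabla f)\cap U'\subset K$, and put $O=U'\cap\kt$. By Lemma \ref{compare}, $Z_\Psi\cap\mu^{-1}(K)$ is a piece. So the domain $\mM$ exists, and
\begin{align}\label{start}
j(O,v_0)=\Ind\big(\sigma^{\mM}_{L,\Psi}\big)_\gamma .
\end{align}

For $y\in\kt\setminus R^f_\gamma$ we have $y\ne\gamma$ and $\langle\nabla f(y),y-\gamma\rangle>0$. Thus
$$\langle v_s(y),y-\gamma\rangle=(1-s)\langle\nabla f(y),y-\gamma\rangle+s|y-\gamma|^2>0.$$
By Lemma \ref{key}, $j(O,v_s)=j(O',v_s)$ for every open set $O'$ with $K\cap\kt\subset O'\subset O$.

Given $s_0$, choose such an $O'$ with compact closure in $O$ and with $\partial O'$ disjoint from the finite set $\Sing(v_{s_0})$. Then $\partial O'$ is disjoint from $\Sing(v_s)$ for $s$ near $s_0$, so $j(O',v_s)$ is constant there. It follows that $j(O,v_s)$ is independent of $s\in[0,1]$.

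For $s=1$, Lemma \ref{key} removes every singular point other than $\gamma$. By Remark \ref{shift} and the second part of (P3),
$$j(O,v_1)=\Ind\big(L\boxtimes F_\gamma,\theta_\gamma;\theta_\gamma^{-1}(0)\big)^G=Q(L_\gamma).$$
Together with \eqref{start}, this proves Theorem \ref{t4}. \qed

\subsection{Proof of Theorem \ref{t3}}\label{s3.2}

Write $T^*G=G\times\kg$, with its standard prequantization. The moment maps of the left and right actions are $g\cdot\nu$ and $-\nu$. The left action is free, and its reduction at $\gamma$ is $(\mO_\gamma^-,F_\gamma)$.

Suppose first that $G$ has rank one. Then $R_\gamma=G\cdot[0,\gamma]$, so $r\gamma\notin K$ for some $r\in(0,1)$. Let $M\subset T^*G$ be the preimage of $G\cdot\{s\gamma:s>r\}$. It is connected, $\mu^{-1}(K\cup G\cdot\gamma)$ is compact, and $Z=\emptyset$. Thus $Q(L)_\gamma=0$, while $Q(L_\gamma)=\dim V_\gamma$.

Now let the rank be at least two. The set $\{|y|^2<h_\gamma(y)\}$ is dense in $R_\gamma$, so it contains a point $y\in\kt\setminus K$. There are arbitrarily long primitive vectors $\zeta$ in the lattice $\ker(\exp|_\kt)$ whose directions tend to that of $y$. For each, choose an integer $k$ within distance $|W|+1$ of $|y||\zeta|$ such that
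\begin{align}\label{generic}
k\neq\langle w\gamma,\zeta\rangle\quad\text{for all }w\in W .
\end{align}
Then $\beta=k\zeta/|\zeta|^2$ tends to $y$. We can therefore fix $\zeta$ and $k$ with $\beta\notin K$ and $0<k<h_\gamma(\zeta)$. In particular $|\beta|<|\gamma|$.

Let the circle $H=\exp(\R\zeta)$ act on $\C$ by rotations, and on its prequantum bundle in such a way that the moment map is $k+\pi|z|^2$. Reduce $T^*G\times\C$ by $H$, acting on $T^*G$ from the right. We obtain the prequantized Hamiltonian $G$-manifold
$$\widehat M=\big\{(g,\nu,z):\ \langle\nu,\zeta\rangle=k+\pi|z|^2\big\}/H,\qquad\mu[g,\nu,z]=g\cdot\nu ,$$
whose moment map is proper.

The field $\mu^{\widehat M}$ vanishes at $[1,\nu,z]$ exactly when $\exp(\R\nu)$ fixes that point. As $\nu\neq0$, this means that $\nu\in\R\zeta$ and $z=0$, and then $\nu=\beta$. So the zero set is a single orbit $G/H$, lying over $\mO_\beta$. It is the zero section of $\widehat M\simeq G\times_H(\zeta^\perp\times\C)$.

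Let $M$ be the complement of this orbit. It is connected, $\mu^{-1}(K\cup G\cdot\gamma)$ is compact, and $Z=\emptyset$. Hence $Q(L)_\gamma=0$.

A point $[1,\nu,z]$ with infinite stabilizer has $z=0$ and $[\zeta,\nu]=0$. If also $\nu\in\mO_\gamma$, then $G_\zeta$ conjugates $\nu$ into $W\cdot\gamma$, which contradicts \eqref{generic}. So $\gamma$ is a regular value. The orbifold $M_\gamma$ is the reduction of $\C\times\mO_\gamma^-$ by $H$ at $0$. By \cite[Theorems 0.2, 0.4]{MZ} applied to $H$,
$$Q(L_\gamma)=\sum_{n\geqslant k}\dim\{u\in V_\gamma:\ \zeta\cdot u=2\pi\sqrt{-1}\,n\,u\}.$$
The term $n=h_\gamma(\zeta)$ is positive. This proves Theorem \ref{t3}. \qed

\section{The Euler integral formula: proof of Theorem \ref{t5}}\label{s4}

In Section \ref{s4.1} we show that an index function is determined by its density. In Section \ref{s4.2} we use this to write $i^E$ as a combination of fixed point indices, which we evaluate in Section \ref{s4.3}.

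\subsection{Uniqueness of index functions}\label{s4.1}

\begin{prop}\label{unique}
An index function with density zero is zero.
\end{prop}

\begin{proof}
Let $r=\dim\kt$. We show by descending induction on $d$ that $i(O,v)=0$ whenever $\Sing(v)\cap O$ meets only cells of dimension at least $d$. For $d=r+1$ this is property (i).

For the inductive step, remove the cells of dimension less than $d$ from $O$. The $d$-dimensional cells then meet $O$ in a closed submanifold $\Sigma$. The zeros of the tangential part $v^\Sigma$ of $v|_\Sigma$ form the compact set $\Sing(v)\cap\Sigma$.

Alter $v$ on a compact subset of $O$ so that $v^\Sigma$ has finitely many zeros, all nondegenerate. At each zero $y_0$, take orthonormal affine coordinates $u_1,\dots,u_r$ centered at $y_0$, with the first $d$ axes along $\Sigma$. A local change that creates no new zeros brings $v^\Sigma$ to the form $(\pm u_1,u_2,\dots,u_d)$ near $y_0$. We then change the normal part of $v$, and $v$ away from $\Sigma$, to obtain
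$$v=(\pm u_1,u_2,\dots,u_r)\quad\text{near }y_0.$$
For $d=0$ only this last change is needed, and we take the sign $+$.

By \eqref{cone}, $y_0$ is now an isolated singular point. If the sign is $+$, its local index is $q(y_0)=0$.

If the sign is $-$, then $d\geqslant1$. By \eqref{cone}, any field of the form $(\varphi(u_1),u_2,\dots,u_r)$ takes its value at $y\in B$ in $\ka_y$. So its singular points in $B$ are its zeros. For small $\varepsilon>0$, choose $\varphi$ equal to $-u_1$ near $0$ and to $u_1-\varepsilon$ near $\varepsilon$, with no other zeros. For $c\geqslant0$ the zeros of $\varphi+c$ stay in $[0,\varepsilon]$, and for large $c$ there are none. By (ii), the local indices at the two zeros add up to $0$. One is a value of $q$, and the other is $i_{y_0}(v)$. So $i_{y_0}(v)=0$ in this case too.

The remaining singular points form a compact set that meets only cells of dimension greater than $d$. By (i) and the inductive hypothesis, $i(O,v)=0$.
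\end{proof}

\subsection{The index function of a polytope}\label{s4.2}

Add a fine grid of hyperplanes to $\mathcal A$, so that every closed cell meeting $K\cap\kt$ is compact and contained in $U$. Let $S$ be the union of these closed cells. Its interior $O_0$ contains $K\cap\kt$. The density $q$ of $i^E$ is constant on each cell in $S$. Hence
\begin{align}\label{nP}
q=\sum_Pn_P1_P\quad\text{on }S,\qquad n_P\in R[G],
\end{align}
where $P$ runs over the closed cells contained in $S$.

Let $A\subset S$ be compact, semialgebraic and $W$-invariant. By Lemma \ref{density}, $Q_\xi(E)$ is constructible on $A\cap\kt_+$. The space $\kt$ is the disjoint union of the distinct $W$-translates of the open faces of $\kt_+$, so the same lemma gives
\begin{align}\label{fold}
\int_{A\cap\kt_+}Q_\xi(E)\,d\chi=\int_Aq\,d\chi=\sum_Pn_P\,\chi(P\cap A).
\end{align}

Let $\pi_P:\kt\to P$ be the nearest point projection. The fixed points of the map
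$$\Phi_{P,v}(y)=\pi_P\big(y-v(y)\big),$$
familiar from variational inequalities, are the points $y\in P$ with $\langle v(y),z-y\rangle\geqslant0$ for all $z\in P$. As $P$ contains the cell of $y$, such points lie in $\Sing(v)$.

For admissible $(O,v)$, let $i^P(O,v)$ be the fixed point index of $\Phi_{P,v}$ in $O$ \cite[VII.5]{D}. Additivity and homotopy invariance make $i^P$ an index function. For $v(y)=y-\xi$, the map $\Phi_{P,v}$ is constant, equal to $\pi_P(\xi)$. So $i^P$ has density $1_P$. By \eqref{nP} and Proposition \ref{unique},
\begin{align}\label{decomp}
i^E=\sum_Pn_P\,i^P\quad\text{on }O_0 .
\end{align}

\subsection{Proof of Theorem \ref{t5}}\label{s4.3}

a) Take $K=\Omega$. For $b>a$ close to $a$, the set $U\cap\{f\leqslant b\}$ is compact, and it decreases to $\Omega$ as $b$ decreases to $a$. We fix $b$ so close to $a$ that the following hold.
\begin{itemize}
\item The set $U\cap\kt\cap\{f\leqslant b\}$ lies in $O_0$.
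\item The function $f\circ\mu$ has no critical value in $[a,b]$.
\item The number $b$ is not a critical value of $f$ on any flat.
\item For each $P$, the set $P_b=P\cap\{f\leqslant b\}$ has the same Euler characteristic as $P\cap\Omega$.
\end{itemize}
The last two conditions can be met by the semialgebraic Sard theorem and by semialgebraic triviality \cite[Chapter 9]{BCR}.

Put $O=U\cap\kt\cap\{f<b\}$. The pair $(O,\nabla f)$ is admissible, and Lemma \ref{compare} gives
$$\Ind\big(\sigma^{\mM}_{E,\nabla f\circ\mu}\big)=i^E(O,\nabla f).$$
By \eqref{fold} and \eqref{decomp}, it remains to prove that $i^P(O,\nabla f)=\chi(P_b)$.

By (ii) we may replace $\nabla f$ by $s\nabla f$ with $s>0$ small. Let $y\in P$ and $z=\Phi_{P,s\nabla f}(y)$. The defining inequality of $\pi_P$ gives $s\langle\nabla f(y),z-y\rangle\leqslant-|z-y|^2$. By Taylor's formula, with a constant $c$ depending only on $f$ and $P$,
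$$f(z)\leqslant f(y)-(s^{-1}-c)|z-y|^2 .$$
Thus for all small $s\geqslant0$ the map $\Phi_{P,s\nabla f}$ sends $P_b$ into itself, and for $s=0$ it is the identity there. For $s>0$ it has no fixed point with $f=b$.

Since the map takes values in $P$, its index in $O$ equals the index of its restriction to $O\cap P$, which is an open subset of $P_b$. The Lefschetz--Hopf theorem \cite[VII.6]{D} on the compact triangulable space $P_b$ shows that this index is $\chi(P_b)$. This proves a).

\smallskip
b) Take $K=\mO_\beta$, with $M'$ the given neighborhood, and $v(y)=y$. The set $\Sing(v)$ is finite, and $\Phi_{P,v}$ is the constant map $\pi_P(0)$. Lemma \ref{compare}, applied to a thin tube around $\mO_\beta$, and \eqref{decomp} give
\begin{align}\label{sumP}
\Ind\big(\sigma^{\mM}_{E,\mu}\big)=\sum_{y_0\in W\cdot\beta}\ \sum_{P:\ \pi_P(0)=y_0}n_P .
\end{align}
For $y_0\in W\cdot\beta$, let
$$\ell(y_0)=\{y\in\kt:\ |y-y_0|\leqslant\varepsilon,\ |y|\leqslant|\beta|-\delta\}.$$
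For $0<\delta\ll\varepsilon\ll1$ these sets are disjoint and lie in $S$. The compact convex set $P\cap\ell(y_0)$ is then nonempty exactly when $y_0\in P$ and $y_0\neq\pi_P(0)$. So the inner sum in \eqref{sumP} equals
$$q(y_0)-\sum_Pn_P\,\chi\big(P\cap\ell(y_0)\big).$$
Summing over $y_0$ and using Lemma \ref{density} and \eqref{fold}, we obtain \eqref{local}. \qed

\section{Quantization of Spin$^c$ manifolds}\label{s5}

We end with the analogue of Theorem \ref{t2} in the setting of \cite{HS1}. Let $M$ be a connected even-dimensional Spin$^c$ $G$-manifold, and let $\mu$ be the Spin$^c$ moment map of an invariant connection on the determinant line bundle. Symbols are now formed with the spinor bundle.

Put $\lambda=\gamma+\rho$. For an open face $\tau$ of $\kt_+$, let $G_\tau$ be its stabilizer and $\rho_\tau$ half the sum of the positive roots of $G_\tau$. For proper $\mu$, Hochs and Song \cite[Theorem 3.10]{HS1} prove that the multiplicity of $V_\gamma$ in their index is
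\begin{align}\label{spinc}
\sum_\tau Q^{{\rm Spin}^c}\big(M_{\lambda-\rho_\tau}\big).
\end{align}
The sum runs over the faces such that $\lambda-\rho_\tau\in\tau$ and $[\kg_\tau,\kg_\tau]$ is conjugate to the derived algebra of the generic infinitesimal stabilizer. Each term depends only on the data near the corresponding level set of $\mu$. If $Z$ is compact, their index is the transversal index, by \cite[Theorem 5.5]{Br}.

\begin{thm}
Suppose only that $\mu^{-1}(R_\lambda)$ is compact. Then the multiplicity of $V_\gamma$ in the transversal index localized at $Z\cap\mu^{-1}(R_\lambda)$ is \eqref{spinc}.
\end{thm}

\begin{proof}
We change the connection as in \cite[Proposition 4.1]{HS2}. By Lemma \ref{finite}, $\mu^{-1}(R_\lambda)$ has a relatively compact invariant open neighborhood $V$, with finitely many components, such that $\overline V\cap Z\subset\mu^{-1}(R_\lambda)$. Let $\varphi\geqslant0$ be a smooth proper invariant function on $V$ that vanishes near $\mu^{-1}(R_\lambda)$.

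Add to the connection a suitable imaginary multiple of the one-form dual to $\varphi\mu^M$. The moment map on $V$ becomes $\mu'=\mu+\varphi\kappa$, where $\langle\kappa,\beta\rangle=\langle\mu^M,\beta^M\rangle$. We have
$$\langle\mu',\mu\rangle=|\mu|^2+\varphi|\mu^M|^2,\qquad
\langle\mu'^M,\mu^M\rangle=|\mu^M|^2+\varphi|\kappa|^2 .$$
So $\mu'$ is proper, and the zero set of $\mu'^M$ is $Z\cap\mu^{-1}(R_\lambda)$. Near this set $\mu'=\mu$, so the index is unchanged.

Let $\Delta\subset R_\lambda$ be the convex hull of $\mO_\lambda$. Where $\varphi>0$ we have $\langle\mu',\mu\rangle\geqslant|\mu|^2>h_\lambda(\mu)$, so $\mu'\notin\Delta$. Hence $\mu'^{-1}(\Delta)=\mu^{-1}(\Delta)$, and the two connections agree near this set.

Each point $\lambda-\rho_\tau$ in \eqref{spinc} is the average of $\lambda$ over $G_\tau$, so it belongs to $\Delta$. The sum \eqref{spinc} is therefore the same for $\mu$ and $\mu'$. We conclude by applying \cite[Theorem 3.10]{HS1} to $\mu'$ on each component of $V$.
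\end{proof}

\end{document}
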